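\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\rmd}{{\rm d}}

\begin{document}
\title{\textbf{Markovian Persuasion with Two States:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender watches a two-state Markov chain and wishes to influence a myopic receiver who has finitely many actions. Ashkenazi-Golan, Hern\'andez, Neeman, and Solan found her optimal strategy in continuous time, and showed that it is almost optimal when periods are short. We give a short, self-contained proof of their theorem, by writing down the value function and checking one inequality. The proof also yields an equation for the cutoffs of the strategy, and shows that the loss in discrete time is at most proportional to the length of a period.
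\end{abstract}

\section{Introduction}

This paper concerns a sender who observes a changing binary state and must decide, period after period, how much of it to disclose to a myopic receiver. Her payoff is an increasing step function of the receiver's belief, and the corners of the steps lie on a concave curve. When she says nothing, the belief slides toward the invariant distribution of the state.

\citet{AHNS}, henceforth AHNS, solved this problem in the limit of short periods. On the step that contains the invariant distribution, and on every step below it, the sender splits the belief between the two ends of the step. Each higher step, except the top one, is divided by a cutoff. The sender is silent below the cutoff, and above it she splits the belief between the cutoff and the beginning of the next step.

The proof of AHNS is indirect, because the general theory that it uses requires continuous payoffs. It replaces the step function by continuous approximations, solves each approximating problem by means of a differential characterization of its value, and passes to the limit along a subsequence. A further convergence theorem then handles discrete time.

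We show that none of these steps is needed. We write down a concave function $v$, one step of the payoff at a time, and check that it satisfies a first-order inequality, with equality at all beliefs that the proposed strategy induces. Jensen's inequality and a telescoping sum then show that no strategy earns more than $v$ in the limit. The same sum serves for discrete and for continuous time. Only calculus and textbook probability are used.

\subsection*{Related Literature}

The description of messages as splits of beliefs is due to \citet{AM} and \citet{KG}. Persuasion with a Markovian state was introduced by \citet{Ely} and \citet{RSV}, who proved that a myopic strategy is optimal with two states and two actions. \citet{LS} study a general finite chain, with an emphasis on patient senders.

Our proof borrows two ideas from the work on Markov games with one informed player, where the payoff is continuous in the belief. The first comes from \citet{CRRV}, who characterize the limit value by a Hamilton--Jacobi equation; see also \citet{Gen}. Our inequality~\eqref{eq:hjb} is part of that equation. They also prove, when the value is twice continuously differentiable, that a belief process with no continuous martingale part is optimal if it stays where the inequality is tight and jumps only along affine pieces of the value. Our Lemma~\ref{lem:attain} follows this principle.

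The second idea comes from \citet{ARS}, whose algorithm for two states builds the value outward from the invariant distribution, out of sliding pieces and affine pieces. We build $v$ in the same order and from the same kinds of pieces. The strategy itself, including its jump rates, is that of AHNS. No result of any of these papers is assumed below.

\bigskip

Section~\ref{sec:model} states the theorem, and Section~\ref{sec:analysis} derives it from three lemmas. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} contain comments. The lemmas are proved in the Appendix.

\section{Model and Main Result}\label{sec:model}

The model is that of AHNS. A sender (she) observes a state in $\{0,1\}$ and commits to a rule for sending messages to a receiver (he). At least two messages are available. A \emph{belief} is the probability that the receiver assigns to state~1.

\medskip
\noindent\textbf{Markov Transitions.}

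The state leaves $i$ at rate $\lambda_i>0$, and the sender discounts at rate $r>0$. Write
\[
\lambda:=\lambda_0+\lambda_1,\qquad p^*:=\lambda_0/\lambda,\qquad \mu:=r/\lambda .
\]

\noindent\textbf{Stage Payoffs.}

The sender receives $u(p)$ when the receiver acts on the belief $p$.

\begin{assumption}\label{ass}
There are points $0=p_{-m}<\dots<p_{m'}=1$ and numbers $h_{-m}<\dots<h_{m'-1}$ such that $u=h_j$ on $[p_j,p_{j+1})$ and $u(1)=h_{m'-1}$. For $-m<j<m'-1$, the point $(p_j,h_j)$ is strictly above the chord from $(p_{j-1},h_{j-1})$ to $(p_{j+1},h_{j+1})$.
\end{assumption}

The indices are chosen so that $p^*\in[p_0,p_1)$; thus $m\ge0$ and $m'\ge1$. Put $h_{m'}:=h_{m'-1}$ and $c_j:=(h_{j+1}-h_j)/(p_{j+1}-p_j)$. The assumption then says that
\begin{equation}\label{eq:c}
c_{-m}>\dots>c_{m'-1}=0 .
\end{equation}
Collinear corners are covered in Section~\ref{sec:discussion}.

\medskip
\noindent\textbf{Discrete-Time Game.}

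In the game $G_\Delta(u)$ a period has length $\Delta$, and between periods the state leaves $i$ with probability $1-e^{-\lambda_i\Delta}$. Let $p$ be the initial belief, and let $p^n$ be the belief after the message of period $n=0,1,\dots$. The receiver enters period $n+1$ with the belief $T_\Delta(p^n)$, where
\[
T_\Delta(x):=xe^{-\lambda_1\Delta}+(1-x)(1-e^{-\lambda_0\Delta}).
\]
Hence, under every strategy, $\E[p^0]=p$ and $\E[p^{n+1}\mid p^n]=T_\Delta(p^n)$. To \emph{split} a belief $x\in(a,b)$ between $a$ and $b$ is to send a binary message that leads to $b$ with probability $(x-a)/(b-a)$ and to $a$ otherwise. With $\beta:=e^{-r\Delta}$, the payoff of a strategy $\sigma$ and the value are\footnote{AHNS start the sum at $n=1$. This multiplies all payoffs by $\beta$, and replaces $p$ by $T_\Delta(p)$ if a transition precedes the first message. Neither change affects Theorem~\ref{thm}, since its bounds are uniform in $p$ and $v_{cont}$ turns out to be Lipschitz.}
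\[
w_\Delta(p,\sigma):=\E\Big[(1-\beta)\sum_{n\ge0}\beta^nu(p^n)\Big],\qquad v_\Delta(p):=\sup_\sigma w_\Delta(p,\sigma).
\]

\noindent\textbf{Continuous-Time Game.}

Under silence the belief moves with velocity $\lambda(p^*-p)$, so in time $t$ it slides from $p$ to $\phi_t(p):=p^*+(p-p^*)e^{-\lambda t}$. A strategy in the game $G_{cont}(u)$ is a c\`adl\`ag process $(p^t)_{t\ge0}$ in $[0,1]$ such that
\begin{equation}\label{eq:adm}
\E[p^0]=p,\qquad \E\big[p^{t+\tau}\mid (p^{t'})_{t'\le t}\big]=\phi_\tau(p^t)\quad\text{for all } t,\tau\ge0 .
\end{equation}
Its payoff is $w(p,\sigma):=\E\int_0^\infty re^{-rt}u(p^t)\,\rmd t$, and $v_{cont}(p):=\sup_\sigma w(p,\sigma)$.

\medskip
\noindent\textbf{Our Contribution.}

We give a new proof of Theorem~1 of AHNS, in the following sharper form.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and put $q_0:=p_0$. For $j=1,\dots,m'-2$ in turn, the equation
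\begin{equation}\label{eq:q}
\frac{h_{j+1}-h_j}{p_{j+1}-q_j}\,(q_j-p^*)^{1+\mu}=\frac{h_j-h_{j-1}}{p_j-q_{j-1}}\,(p_j-p^*)^{1+\mu}
\end{equation}
has a unique solution $q_j\in(p_j,p_{j+1})$. Let $\sigma^*$ be the Markovian strategy that
\begin{itemize}
\item splits each belief in $(p_j,p_{j+1})$ between $p_j$ and $p_{j+1}$, for $-m\le j\le0$;
\item splits each belief in $(q_j,p_{j+1})$ between $q_j$ and $p_{j+1}$, for $1\le j\le m'-2$;
\item reveals nothing at all other beliefs.
\end{itemize}
Then $\sigma^*$ is optimal in $G_{cont}(u)$ from every initial belief. Moreover, there is a constant $C$ such that for all sufficiently small $\Delta$ and all $p\in[0,1]$,
\begin{equation}\label{eq:rate}
v_{cont}(p)-C\Delta\ \le\ w_\Delta(p,\sigma^*)\ \le\ v_\Delta(p)\ \le\ v_{cont}(p)+C\Delta .
\end{equation}
In particular, for every $\varepsilon>0$, the strategy $\sigma^*$ is $\varepsilon$-optimal in $G_\Delta(u)$ once $\Delta$ is small enough.
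\end{theorem}

A split at an endpoint of its interval reveals nothing, so $\sigma^*$ is the strategy of AHNS. In particular, it is silent at $p^*$ when $p^*=p_0$. We have also specified it on two intervals that their statement leaves open: it splits on $(p_0,p_1)$ when $p^*=p_0$, and it is silent on $[p_{m'-1},1]$ when $m'\ge2$. In continuous time, repeated splitting holds the belief at an endpoint until it jumps to the other endpoint. Section~\ref{sec:cont} describes this process.

\medskip
\noindent\textbf{Comparison with Existing Literature.}

The only earlier proof of the theorem that we know is that of AHNS.\footnote{Our description of that proof refers to the arXiv version of September 2022.} It depends on the characterization of the value in \citet{Gen} and \citet{ARS}, and on the convergence theorem of \citet{CRRV}. It obtains the cutoffs as subsequential limits, and it gives no rate of convergence. What is new here is the direct construction of the value for the discontinuous payoff, together with Eqs.~\eqref{eq:q} and~\eqref{eq:rate}.

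\subsection{Sketch of the Proof}

If the stage payoff were some function $U$, the payoff $v$ from permanent silence would satisfy
\begin{equation}\label{eq:U}
U(p)=v(p)+\frac{(p-p^*)\,v'(p)}{\mu}.
\end{equation}
If this $v$ is concave, information cannot help, and so $v$ bounds the value for every stage payoff below $U$. We therefore raise $u$ to a function $U$ for which $v$ is concave, and affine wherever $\sigma^*$ splits. We raise it only at beliefs that $\sigma^*$ never induces, so that $\sigma^*$ attains the bound. Figure~\ref{fig} shows the result. Eq.~\eqref{eq:q} says that each ramp to the right of $p_1$ starts just in time to reach the next corner of $u$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.85]
\draw[->] (0,0)--(11,0) node[right]{$p$};
\draw[->] (0,0)--(0,4.6);
\draw[thick] (0,0.3)--(1.3,0.3) (1.3,1.5)--(2.8,1.5) (2.8,2.5)--(4.6,2.5)
  (4.6,3.3)--(7,3.3) (7,3.85)--(9.2,3.85) (9.2,4.15)--(10.5,4.15);
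\draw[red,dashed,very thick] (0,0.3)--(1.3,1.3) (1.3,1.5)--(2.8,2.35)
  (2.8,2.5)--(4.6,3.3)--(5.5,3.3)--(7,3.85)--(7.8,3.85)--(9.2,4.15)--(10.5,4.15);
\draw[dotted] (1.3,1.5)--(1.3,0) node[below]{$p_{-1}$};
\draw[dotted] (2.8,2.5)--(2.8,0) node[below]{$p_0$};
\draw[dotted] (4.6,3.3)--(4.6,0) node[below]{$p_1$};
\draw[dotted] (5.5,3.3)--(5.5,0) node[below]{$q_1$};
\draw[dotted] (7,3.85)--(7,0) node[below]{$p_2$};
\draw[dotted] (7.8,3.85)--(7.8,0) node[below]{$q_2$};
\draw[dotted] (9.2,4.15)--(9.2,0) node[below]{$p_3$};
\draw[dotted] (10.5,4.15)--(10.5,0) node[below]{$1$};
\draw (3.6,-0.08)--(3.6,0.08) node[above]{$p^*$};
\node[below] at (0,0) {$0$};
\node at (3.9,2.2) {$u$};
\node[red] at (3.5,3.25) {$U$};
\end{tikzpicture}
\caption{The payoff $u$ (solid) and its majorant $U$ (dashed), schematically.}\label{fig}
\end{figure}

\section{Analysis}\label{sec:analysis}

Put $q_j:=p_j$ for $j\le0$, and $q_{m'-1}:=1$ if $m'\ge2$. Call the nonempty intervals $(q_j,p_{j+1})$ \emph{gaps}, and let
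\[
S:=\{1\}\cup\bigcup_{j=-m}^{m'-1}[p_j,q_j]
\]
be the set of beliefs outside the gaps. Thus $\sigma^*$ is silent on $S$, and it splits a belief in a gap between the endpoints of that gap, which belong to $S$.

Every $O(\cdot)$ below refers to $\Delta\to0$ and is uniform in beliefs and strategies. Its constants depend only on $u$, $r$, $\lambda_0$, and $\lambda_1$.

\subsection{The Candidate Value Function}

The first lemma is the only place where Eq.~\eqref{eq:c} is used.

\begin{lemma}\label{lem:v}
The cutoffs $q_j$ are well defined. There is a concave Lipschitz function $v$ on $[0,1]$ whose right derivative $v'$ (left derivative at $1$) has the following properties.
\begin{enumerate}
\item[(a)] $v'$ is constant on $[p_j,p_{j+1})$ for $j<0$, constant on $[q_j,p_{j+1}]$ for $j\ge0$, and Lipschitz on $[p_0,1]$. In particular, $v$ is affine on the closure of each gap.
\item[(b)] For every $p\in[0,1]$,
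\begin{equation}\label{eq:hjb}
ru(p)+\lambda(p^*-p)v'(p)-rv(p)\le0,\qquad\text{with equality if } p\in S.
\end{equation}
\end{enumerate}
\end{lemma}

The function $v$ is given by Eqs.~\eqref{eq:s} and~\eqref{eq:v} in Section~\ref{app:v}, where the lemma is proved.

\subsection{The Payoff in Discrete Time}

The second lemma, proved in Section~\ref{app:sum}, adds up inequality~\eqref{eq:hjb} over the periods.

\begin{lemma}\label{lem:sum}
Let $T$ be either $T_\Delta$ or $\phi_\Delta$, and let $(x^n)_{n\ge0}$ be random beliefs with $\E[x^{n+1}\mid x^n]=T(x^n)$. Then
\begin{equation}\label{eq:sum}
\E\Big[(1-\beta)\sum_{n\ge0}\beta^nu(x^n)\Big]\le v(\E[x^0])+O(\Delta).
\end{equation}
For the beliefs induced by $\sigma^*$ in $G_\Delta(u)$, Eq.~\eqref{eq:sum} holds with equality.
\end{lemma}

Taking $T=T_\Delta$, we obtain
\begin{equation}\label{eq:disc}
v_\Delta(p)\le v(p)+O(\Delta),\qquad w_\Delta(p,\sigma^*)=v(p)+O(\Delta).
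\end{equation}

\subsection{The Optimal Strategy in Continuous Time}\label{sec:cont}

Under $\sigma^*$ the initial belief is split at time $0$ if it lies in a gap. From then on the belief stays in $S$ and moves as follows.
\begin{itemize}
\item In $(p_j,q_j]$, for $j\ge1$, it slides down until it reaches $p_j$.
\item Every other point of $S$ is one of the points $p_j$, and we call it a \emph{waiting point}. Its \emph{target} is the far end of the adjacent gap into which the drift points: $b_j:=p_{j+1}$ if $j\le0$, and $b_j:=q_{j-1}$ if $j\ge1$. The belief stays at $p_j$ for an exponential time with rate
\[
\kappa_j:=\frac{\lambda(p^*-p_j)}{b_j-p_j}\ge0,
\]
and then jumps to $b_j$. If $p^*=p_0$, then $\kappa_0=0$ and the belief never leaves $p_0$.
\end{itemize}
There are finitely many rates, so this defines a c\`adl\`ag Markov process. The last lemma is proved in Section~\ref{app:attain}.

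\begin{lemma}\label{lem:attain}
This process satisfies Eq.~\eqref{eq:adm}, and $w(p,\sigma^*)=v(p)$ for every $p\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\sigma=(p^t)_{t\ge0}$ be any strategy in $G_{cont}(u)$. Cutting time into intervals of length $\Delta$ gives
\[
w(p,\sigma)=\int_0^\Delta\frac{re^{-rt}}{1-\beta}\;\E\Big[(1-\beta)\sum_{n\ge0}\beta^nu(p^{t+n\Delta})\Big]\,\rmd t .
\]
By Lemma~\ref{lem:sum} with $T=\phi_\Delta$, the expectation is at most $v(\phi_t(p))+O(\Delta)=v(p)+O(\Delta)$. The weights $re^{-rt}/(1-\beta)$ integrate to $1$, so letting $\Delta\to0$ gives $w(p,\sigma)\le v(p)$. By Lemma~\ref{lem:attain}, $\sigma^*$ is optimal and $v_{cont}=v$. Eq.~\eqref{eq:rate} now follows from Eq.~\eqref{eq:disc}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Strictness of the chord condition in Assumption~\ref{ass} serves only to make $q_j$ larger than $p_j$. If corners of $u$ may be collinear, the same proof applies with $q_j\in[p_j,p_{j+1})$. For instance, $c_0=c_1$ gives $q_1=p_1$.

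Eq.~\eqref{eq:q} also shows that a less patient sender is silent on a smaller set of beliefs. Divide it by $(p_j-p^*)^{1+\mu}$. The left-hand side is then strictly increasing in $q_j$ and in $\mu$, while the right-hand side is increasing in $q_{j-1}$ and does not otherwise involve $\mu$. By induction, each of $q_1,\dots,q_{m'-2}$ is strictly decreasing in $r$.

\section{Conclusion}\label{sec:conclusion}

The steps in the sender's payoff need not be smoothed away. They are what makes the value function explicit, and once that function is at hand, its optimality can be checked directly. The concavity of the envelope enters through two comparisons of adjacent slopes. Above the invariant distribution the comparison places each cutoff inside its step, and below it the comparison makes the value concave.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:v}}\label{app:v}

We choose a slope $s_j$ for each gap, assemble $v$ from these slopes, and check~\eqref{eq:hjb}.

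\medskip
\noindent\textbf{Step 1:} The slopes to the right of $p_0$.

Let $1\le j\le m'-2$, and suppose that $q_{j-1}\in[p_{j-1},p_j)$. As $q_j$ runs over $[p_j,p_{j+1})$, the left-hand side of Eq.~\eqref{eq:q} increases strictly and continuously from $c_j(p_j-p^*)^{1+\mu}$ to $\infty$. The right-hand side is at least $c_{j-1}(p_j-p^*)^{1+\mu}$, and $c_{j-1}>c_j$. So there is a unique solution, and it lies in $(p_j,p_{j+1})$.

For each gap $(q_j,p_{j+1})$ with $j\ge0$, put
\[
s_j:=\frac{h_{j+1}-h_j}{p_{j+1}-q_j}\ge0 .
\]
In particular, $s_0=c_0$.

\medskip
\noindent\textbf{Step 2:} The slopes to the left of $p_0$.

For $j=-1,\dots,-m$ in turn, define $s_j$ by the linear equation
\begin{equation}\label{eq:left}
(p_{j+1}-p_j)\,s_j+\frac{p^*-p_{j+1}}{1+\mu}\,(s_j-s_{j+1})=h_{j+1}-h_j .
\end{equation}
The right-hand side equals $(p_{j+1}-p_j)c_j$, and $p^*\ge p_{j+1}$, so $s_j$ is a weighted average of $c_j$ and $s_{j+1}$. If $s_{j+1}\le c_{j+1}$, then $s_{j+1}\le c_j$, and hence $s_{j+1}\le s_j\le c_j$. By induction from $s_0=c_0$,
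\begin{equation}\label{eq:mono}
s_{-m}\ge\dots\ge s_0\ge0 .
\end{equation}

\noindent\textbf{Step 3:} The function $v$, and part (a).

Define
\begin{equation}\label{eq:s}
s(p):=\begin{cases}
s_j, & p\in[p_j,p_{j+1}),\ j<0,\\[2pt]
s_j, & p\in[q_j,p_{j+1}],\ j\ge0,\ q_j<p_{j+1},\\[2pt]
s_{j-1}\Big(\dfrac{p_j-p^*}{p-p^*}\Big)^{1+\mu}, & p\in[p_j,q_j],\ j\ge1,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:v}
v(p):=h_0+c_0(p^*-p_0)+\frac{\mu}{1+\mu}\int_{p^*}^{p}s(x)\,\rmd x .
\end{equation}
The last two lines of Eq.~\eqref{eq:s} agree where they overlap: at $p_j$ trivially, and at $q_j$ by Eq.~\eqref{eq:q}. Thus $s$ is Lipschitz and nonincreasing on $[p_0,1]$. By Eq.~\eqref{eq:mono} it is nonincreasing on all of $[0,1]$, and it is right-continuous. Hence $v$ is concave and Lipschitz, $v'=\frac{\mu}{1+\mu}s$, and (a) holds.

\medskip
\noindent\textbf{Step 4:} Part (b).

Define $U$ by Eq.~\eqref{eq:U}. We must show that $U\ge u$, with equality on $S$. We have
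\[
U(p)=v(p)+\frac{(p-p^*)s(p)}{1+\mu},\qquad U'(p)=s(p)+\frac{(p-p^*)s'(p)}{1+\mu},
\]
the latter in the interior of each interval in Eq.~\eqref{eq:s}. So $U$ is constant on $[p_j,q_j]$ and has slope $s_j\ge0$ on the gap $(q_j,p_{j+1})$. It is also continuous on each $[p_j,p_{j+1})$. It therefore suffices to show that $U(p_j)=h_j$ for every $j$.

First, $U(p_0)=U(p^*)-c_0(p^*-p_0)=h_0$. Next, we claim that $U(p_{j+1})-U(p_j)=h_{j+1}-h_j$ for every $j$. For $j\ge0$, the function $U$ is continuous at $p_{j+1}$, so the claim is the definition of $s_j$; if the step has no gap, both sides are $0$. For $j<0$, the function $U$ rises by $(p_{j+1}-p_j)s_j$ along the gap and then jumps by $\frac{p^*-p_{j+1}}{1+\mu}(s_j-s_{j+1})$ at $p_{j+1}$, so the claim is Eq.~\eqref{eq:left}. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

Fix $x\in[0,1]$ and put $y:=x+\lambda(p^*-x)\Delta$, which lies between $x$ and $p^*$ when $\lambda\Delta\le1$. By concavity,
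\[
v(y)\le v(x)+\lambda(p^*-x)v'(x)\Delta .
\]
If $x\in S$, the two sides differ by $O(\Delta^2)$. Indeed, if $x\ge p_0$, then $x$ and $y$ both lie in $[p_0,1]$, where $v'$ is Lipschitz. Otherwise $x$ is one of the finitely many points $p_j$ with $j<0$, and for small $\Delta$ both lie in $[p_j,p_{j+1})$, where $v'$ is constant.

For either choice of $T$ we have $T(x)=y+O(\Delta^2)$. Since $v$ is Lipschitz and $\beta=1-r\Delta+O(\Delta^2)$, it follows that
\[
(1-\beta)u(x)+\beta v(T(x))-v(x)\le\big[ru(x)+\lambda(p^*-x)v'(x)-rv(x)\big]\Delta+O(\Delta^2),
\]
with equality if $x\in S$. By Eq.~\eqref{eq:hjb}, the bracket is nonpositive, and it vanishes on $S$. Jensen's inequality gives $\E[v(x^{n+1})]\le\E[v(T(x^n))]$, and therefore
\[
(1-\beta)\,\E[u(x^n)]\le\E[v(x^n)]-\beta\,\E[v(x^{n+1})]+O(\Delta^2).
\]
Multiply by $\beta^n$ and sum over $n$. The errors add up to $O(\Delta^2)/(1-\beta)=O(\Delta)$. The other terms on the right telescope to $\E[v(x^0)]$, which is at most $v(\E[x^0])$ by Jensen's inequality. This proves Eq.~\eqref{eq:sum}.

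Under $\sigma^*$ every $x^n$ lies in $S$. Both uses of Jensen's inequality are then equalities as well, because $\sigma^*$ splits only across intervals on which $v$ is affine. So equality holds at every step. \qed

\subsection{Proof of Lemma~\ref{lem:attain}}\label{app:attain}

Let $f$ be either the identity or $v$. While the belief slides, $f(p^t)$ changes at the rate $\lambda(p^*-p^t)f'(p^t)$. At a waiting point its expected rate of change is given by the same expression, since by Lemma~\ref{lem:v}(a),
\[
\kappa_j\big(f(b_j)-f(p_j)\big)=\kappa_j(b_j-p_j)f'(p_j)=\lambda(p^*-p_j)f'(p_j).
\]
The expected number of jumps from $p_j$ up to time $t$ is $\kappa_j$ times the expected time spent at $p_j$ up to time $t$. Adding the contributions of slides and jumps, we get
\begin{equation}\label{eq:dynkin}
\E[f(p^t)]=\E[f(p^0)]+\int_0^t\E\big[\lambda(p^*-p^\tau)f'(p^\tau)\big]\,\rmd\tau .
\end{equation}

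When $f$ is the identity, Eq.~\eqref{eq:dynkin} gives $\E[p^t]=\phi_t(x)$ for the process started at any $x\in S$. The Markov property and the initial split then give Eq.~\eqref{eq:adm}.

Now take $f=v$ and put $F(t):=\E[v(p^t)]$. Since $p^t\in S$, Eqs.~\eqref{eq:hjb} and~\eqref{eq:dynkin} show that $F$ is Lipschitz and that $F'(t)=rF(t)-r\,\E[u(p^t)]$ for almost every $t$. Hence
\[
w(p,\sigma^*)=\int_0^\infty e^{-rt}\big(rF(t)-F'(t)\big)\,\rmd t=F(0)=v(p),
\]
where the last equality holds because $v$ is affine across the initial split. \qed

\end{document}
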